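# Exchange Symmetry and the Thermalization of Hard Spheres

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We prove, without Berry's conjecture, that almost every energy eigenstate of a dilute gas of distinguishable hard spheres assigns a thermal momentum distribution to a given particle. This holds in the thermodynamic limit at fixed density and temperature, in a generic container with steep but soft walls, and it is false for the ideal gas. We also prove that, at any density, two gases of such spheres started in any localized state come to share the same one-particle distribution.

---

Put $N$ identical but labelled hard spheres of diameter $a$ in a container, and follow the momentum of the first one. In units with $\hbar=2m=k=1$ the hamiltonian is

$$H=\sum_{i=1}^N h_i,\qquad h=-\Delta+W({\bf x}),\tag{1}$$

with wave functions that vanish whenever some $|{\bf x}_i-{\bf x}_j|\le a$. No exchange symmetry is imposed on them. Choose an orthonormal eigenbasis, $H\psi_\alpha=U_\alpha\psi_\alpha$, and for a bounded function $f$ let

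$$\Phi_{\alpha\alpha'}(f)=(\psi_\alpha,\,f({\bf p}_1)\,\psi_{\alpha'}).\tag{2}$$

The infinite time average of an observable $A$ is

$$\overline A=\sum_U P_UAP_U,\tag{3}$$

where $P_U$ projects onto the level $U$. The long-time distribution of ${\bf p}_1$ is therefore fixed by the elements (2) with $U_\alpha=U_{\alpha'}$.

Srednicki [1] (see also Deutsch [2]) proposed that these elements are already thermal, so that a single eigenstate of a dilute gas yields

$$f_{\rm MB}({\bf p})=(\beta/\pi)^{3/2}e^{-\beta{\bf p}^2}.\tag{4}$$

He derived this from Berry's conjecture [3]. He left open how high the energy must be, and whether the corrections due to the size of the spheres are the equilibrium ones.

What has been proved since? The ergodicity of hard balls on a torus [4], with the quantum ergodicity theorem for billiards [5], concerns infinite energy at fixed $N$. In the thermodynamic limit, most eigenstates of translation-invariant lattice systems are known to be thermal [6], but this follows from spatial averaging and is equally true of free particles. Thermalization is known for typical high-temperature lattice states [7]. Macroscopically nonuniform states have been treated for free fermions [8] and for extremely weak perturbations of free systems [9,10]; Ref. [10] names the genuinely interacting case as an open challenge. The closest precedent for our method is the work of Shiraishi and Tasaki [8], who deduce thermalization from the absence of degeneracy. They also treat certain symmetric interacting models, for which they must assume that absence. It is also known that a nonabelian symmetry obstructs localization [11].

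Our argument uses the permutations of the spheres, and in particular the operator

$$Q=\sum_{i<j}(ij),\tag{5}$$

where $(ij)$ exchanges two labels. It commutes with $H$ and has integer eigenvalues. Say that the container $W$ *splits* if $Q$ acts as a number on every energy level. In that case the time average (3) automatically includes an average over the flow $e^{i\theta Q}$, and this flow shuffles the labels. An ideal gas has the same symmetry, but each of its typical levels contains many values of $Q$. We must show that hard cores separate those values, and that the shuffling is thorough.

Let $\mathcal W$ be the set of continuous potentials for which $\sup|W|/(1+{\bf x}^2)$ is finite and $\liminf_{|{\bf x}|\to\infty}W/{\bf x}^2>0$. With this supremum as the norm, $\mathcal W$ is an open convex subset of a Banach space. Our first result is:

**(A)** *For every $N$ and every $a>0$, the containers that split form a dense $G_\delta$ subset of $\mathcal W$.*

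Next fix a density $\rho$ and an inverse temperature $\beta$, and put

$$\lambda=(4\pi\beta)^{1/2},\qquad b=a+\lambda,\qquad \eta=\rho b^3.$$

Let $\Lambda$ be a cube of volume $V=N/\rho$. For each $N$ take a splitting container such that, as $N\to\infty$,

$$W\ge0,\qquad \sup_\Lambda W\to0,\qquad \int e^{-\beta W/2}\,d^3x=(1+o(1))V.\tag{6}$$

By (A) these exist, with walls as steep as we like: perturb $N^{-1}+s\,{\rm dist}({\bf x},\Lambda)^2$ slightly, for any $s\ge1$. Let $w_\alpha=e^{-\beta U_\alpha}/Z_N$ be the canonical weights, $\langle\cdot\rangle$ the canonical average, and $f_N$ the canonical distribution of ${\bf p}_1$. The letter $C$ will denote constants, which are absolute unless the context fixes other parameters.

**(B)** *There is an absolute $\eta_0>0$ such that, if $\eta\le\eta_0$, then for every choice of eigenbases and every bounded measurable $f$,*

$$\sum_\alpha w_\alpha\sum_{\alpha':\,U_{\alpha'}=U_\alpha}\Big|\Phi_{\alpha'\alpha}(f)-\delta_{\alpha'\alpha}\int f f_N\,d^3p\Big|^2\longrightarrow0\qquad(N\to\infty).\tag{7}$$

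*Moreover, $\sup_{\bf p}|f_N-f_{\rm MB}|\le(C\eta+o(1))\lambda^3$.*

This is eigenstate thermalization for all eigenstates outside a set of vanishing thermal weight. The limit is taken at fixed density, and $f_N$ is the exact equilibrium distribution, so the finite-size corrections are the equilibrium ones to all orders. No condition such as $\lambda\lesssim a$ is needed.

The last result needs neither low density nor a thermal initial state. Call a unit vector $\psi$ *localized* if $(\psi,\pi\psi)=0$ for every permutation $\pi\ne e$. This includes every state in which each sphere is confined to a region of its own, whatever the momenta and the entanglement.

**(C)** *Let $W$ split and let $\psi$ be localized. Let $B$ be a self-adjoint one-particle observable with $\|B\|\le1$, and let $c_i\in[-1,1]$ satisfy $\sum_ic_i=0$. Then*

$$\lim_{\tau\to\infty}\frac1\tau\int_0^\tau dt\,\Big\|\frac1N\sum_ic_iB_i\;e^{-iHt}\psi\Big\|^2\le3N^{-1/4}.\tag{8}$$

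For example, take $c_i=1$ on a hot gas and $c_i=-1$ on an equal amount of cold gas. At most times, a single measurement then finds with high probability that $B$ has nearly the same mean in both. For $a=0$ the conclusions of both (B) and (C) fail, because each particle keeps its own energy.

Let us prove (C) first, since it displays the mechanism with no analysis. The bound is trivial for $N\le81$, so take $N$ larger. On expanding the square in (8), the terms with $i=j$ contribute at most $1/N$. For the others, let $A=\overline{B_1B_2}$. It has norm at most one, and it commutes with $Q$ because $W$ splits.

The $N!$ vectors $e_\pi=\pi^{-1}\psi$ are orthonormal. Let ${\rm tr}$ be the normalized trace on their span, and define $\Gamma e_\pi=c_{\pi(1)}c_{\pi(2)}e_\pi$. Since $\pi A\pi^{-1}=\overline{B_{\pi(1)}B_{\pi(2)}}$, the terms with $i\ne j$ add up to $(1-1/N)\,{\rm tr}\,\Gamma A$, with $A$ compressed to the span. The span is invariant under $Q$. We may therefore replace $\Gamma$ by its average $\widetilde\Gamma$ under conjugation by $e^{i\theta Q}$, $0\le\theta\le2\pi$, and so $|{\rm tr}\,\Gamma A|^2\le{\rm tr}\,\widetilde\Gamma^2={\rm tr}\,\Gamma\widetilde\Gamma$.

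Write $e^{i\theta Q}=\sum_\sigma u_\theta(\sigma)\sigma$, and let $P(\sigma)$ be the average of $|u_\theta(\sigma)|^2$ over $\theta$. This is the conjugation-invariant limiting distribution of the quantum walk studied in [12]. In terms of it,

$${\rm tr}\,\Gamma\widetilde\Gamma=\sum_\sigma P(\sigma)\,\frac1{N!}\sum_\pi c_{\pi(1)}c_{\pi(2)}c_{\pi\sigma(1)}c_{\pi\sigma(2)}.\tag{9}$$

If $1,2,\sigma(1),\sigma(2)$ are distinct, the inner average is at most $3/(N-3)$, because the $c_i$ sum to zero. Otherwise it is at most one. The latter case has probability at most $2p+2/(N-1)$, where $p$ is the probability that $\sigma(1)=1$.

To compute $p$ we use two standard facts [13]. In the irreducible representation with Young diagram $Y$, dimension $d_Y$ and character $\chi_Y$, the operator $Q$ equals $q(Y)$, the sum over boxes of column number minus row number. On the stabilizer of one label, $\chi_Y=\sum\chi_{Y'}$, summed over the diagrams $Y'$ obtained by removing one corner.

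Now $u_\theta=\sum_Ye^{i\theta q(Y)}d_Y\chi_Y/N!$. For fixed $Y'$, the diagrams $Y\supset Y'$ have distinct values of $q(Y)$. Orthogonality of characters thus gives

$$p=\frac{(N-1)!}{N!^2}\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_{Y'}\Big|\sum_{Y\supset Y'}e^{i\theta q(Y)}d_Y\Big|^2=\frac1N\sum_Y\frac{d_Y^2}{N!}\,\#\{\text{corners of }Y\}\le\sqrt{\frac2N}.\tag{10}$$

In the last step we used $\sum d_Y^2=N!$, and the fact that $k$ corners require at least $k(k+1)/2$ boxes. Hence (9) is at most $4N^{-1/2}$, and (8) follows.

Now turn to (B). A thermal state is not a mixture of localized states in any evident way, so we first need some equilibrium estimates. They come from the path form of the Mayer expansion [14], which we carry out at fixed $N$.

Let $z={\rm Tr}\,e^{-\beta h}$ and $T_i({\bf r})=e^{i{\bf r}\cdot{\bf p}_i}$. The Feynman–Kac formula represents ${\rm Tr}(e^{-\beta h}T({\bf r}))/z$ as the mass of the positive measure

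$$d\mu_{\bf r}=(z\lambda^3)^{-1}e^{-{\bf r}^2/4\beta}\,e^{-\int_0^\beta W}\,d^3x\,d\mathbb P(\gamma)\tag{11}$$

on the paths ${\bf x}+\gamma(s)+s{\bf r}/\beta$, where $\gamma$ is a Brownian bridge. By Jensen's inequality and (6), the integral of $e^{-\int W}$ over ${\bf x}$ is at most $(1+o(1))V$ for every $\gamma$ and ${\bf r}$. Paths that stay inside $\Lambda$ supply a matching lower bound. Therefore $z=(1+o(1))V/\lambda^3$. The mass $\zeta_1({\bf r})$ of $\mu_{\bf r}$ tends to $e^{-{\bf r}^2/4\beta}$, and is at most twice that function for large $N$.

The hard cores insert a factor $\prod_{i<j}(1-I_{ij})$, where $I_{ij}=1$ if paths $i$ and $j$ ever come within distance $a$, and $I_{ij}=0$ otherwise. Let $\zeta_k({\bf r},{\bf r}')$ be the integral of $\prod(-I_{ij})$, summed over connected graphs on $k$ paths. Here the first two paths have measures $\mu_{\bf r}$ and $\mu_{{\bf r}'}$, and the rest have $\mu_0$. We omit arguments that are zero. We claim that for $k\ge2$,

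$$|\zeta_k({\bf r},{\bf r}')|\le(k-2)!\,(C\eta/N)^{k-1}e^{-({\bf r}^2+{\bf r}'^2)/8\beta}.\tag{12}$$

To see this, let $m(\gamma)$ be the least $m$ for which $\gamma$ oscillates by at most $\lambda$ on each of $m$ equal time intervals. A Gaussian tail bound gives $\mathbb P(m>l)\le Cl\,e^{-l/C}$. A path with displacement ${\bf r}$ can then be cut into at most $M=m+1+|{\bf r}|/\lambda$ pieces of oscillation at most $2\lambda$. For some absolute $t\in(0,1]$ we have $\mathbb E\,Me^{tM}\le Ce^{2|{\bf r}|/\lambda}$. By taking a common refinement of the time intervals, we see that the relative translations that make two paths collide have volume at most $Cb^3MM'$.

Penrose's inequality [15] bounds the absolute value of the sum over connected graphs by the sum of $\prod I_{ij}$ over trees. For each tree, integrate the positions from the leaves to the root, discarding $W$ except at the root. A tree with degrees $d_i$ contributes at most

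$$C^k(b^3/V)^{k-1}e^{-({\bf r}^2+{\bf r}'^2)/4\beta}\prod_i\mathbb E\,M_i^{d_i}.$$

There are $(k-2)!/\prod(d_i-1)!$ trees with these degrees. The sum of the last product over all trees is thus at most $(k-2)!\,t^{2-k}\prod_i\mathbb E\,M_ie^{tM_i}$, which proves (12).

Let $\Xi_n=Z_n/z^n$ refer to $n\le N$ spheres in the same container, and put $y_n=\Xi_n/\Xi_{n-1}$. Singling out the connected component of the first path gives

$$y_n=1+\sum_{k=2}^n\binom{n-1}{k-1}\frac{\zeta_k}{y_{n-1}\cdots y_{n-k+1}}.\tag{13}$$

For small $\eta_0$, induction with (12) shows that $|y_n-1|\le C\eta\le\frac12$.

Subtract (13) for consecutive $n$, and let $\delta=\max_n|y_n-y_{n-1}|$. The change in the binomial coefficients contributes at most $C/N$. The change in the denominators contributes at most $\delta\sum_{k\ge2}(k-1)2^k(C\eta)^{k-1}\le\delta/2$. Hence $\delta=O(1/N)$. It follows that $\Xi_{N-k}/\Xi_N$ is at most $2^k$, and equals $y_N^{-k}+O(1/N)$ for fixed $k$.

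The same decomposition gives the characteristic function of ${\bf p}_1$:

$$\hat f_N({\bf r})=\langle T_1({\bf r})\rangle=\sum_k\binom{N-1}{k-1}\zeta_k({\bf r})\frac{\Xi_{N-k}}{\Xi_N}=\zeta_1({\bf r})+O(\eta)\,e^{-{\bf r}^2/8\beta}.\tag{14}$$

Fourier inversion proves the last assertion of (B). For two particles,

$$\begin{aligned}\langle T_1({\bf r})T_2({\bf r}')\rangle={}&\sum_k\binom{N-2}{k-2}\zeta_k({\bf r},{\bf r}')\frac{\Xi_{N-k}}{\Xi_N}\\&+\sum_{k,k'}\binom{N-2}{k-1}\binom{N-k-1}{k'-1}\zeta_k({\bf r})\zeta_{k'}({\bf r}')\frac{\Xi_{N-k-k'}}{\Xi_N}.\end{aligned}$$

The first sum is $O(1/N)$. Each term of the second differs by $o(1)$ from the corresponding term in the product of two series (14), and all are dominated by a geometric series. So

$$\langle T_1({\bf r})T_2({\bf r}')\rangle-\hat f_N({\bf r})\hat f_N({\bf r}')\to0.\tag{15}$$

We need one more estimate. Let $\pi$ permute a set of $l$ labels, and let $|\pi|$ be $l$ minus the number of its cycles. Let $T$ be any product of translations of these $l$ particles. Then, for large $N$,

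$$|\langle T\pi\rangle|\le2^lN^{-|\pi|}.\tag{16}$$

Indeed, the path integral for the left side is positive, so it increases if we drop the hard-core conditions involving these particles. What remains is $Z_{N-l}/Z_N\le(2/z)^l$ times one trace for each cycle. Each trace is a product of factors $e^{-\beta h}$ and unitaries, and is at most $z$ because $h\ge0$. Finally, $z\ge N$ when $\eta_0$ is small.

We can now follow the shuffling in the thermal state. Fix ${\bf r}$, and set

$$g_i=T_i({\bf r})-\hat f_N({\bf r}),\qquad X=N^{-1/2}\sum_{j\ge2}(1j).$$

The part of $Q$ that does not involve label 1 commutes with both $g_1$ and $X$. Therefore

$$g(t)\equiv e^{itQ/\sqrt N}g_1e^{-itQ/\sqrt N}=e^{itX}g_1e^{-itX}.\tag{17}$$

Biane [16] showed that $X$ is asymptotically semicircular in the regular representation. With (15) and (16), that counting extends to the interacting gas. We claim that

$$\langle g_1^*X^lg_1X^{l'}\rangle-m_lm_{l'}\langle g_1^*g_1\rangle\to0,\tag{18}$$

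where $m_l$ counts the noncrossing pairings of $l$ points, and so is a moment of the semicircle law on $[-2,2]$.

Expand in words $(1j_1)\cdots(1j_n)$, with $n=l+l'$. A word with product $\pi$ contributes $N^{-n/2}\langle g_1^*g_k\pi\rangle$, where $k$ is the image of 1 under the product of its first $l$ letters. Group the words by the pattern of coincidences among the $j$'s. If exactly $s$ letters occur only once, the pattern contains at most $N^{(n+s)/2}$ words. Deleting such a letter removes its label from a cycle and lowers $|\pi|$ by one, so $|\pi|\ge s$. By (16), the pattern contributes $O(N^{s/2-|\pi|})$. Only patterns in which every letter occurs exactly twice, and $\pi=e$, survive.

These are exactly the noncrossing pairings. To check this, cancel adjacent equal letters for as long as possible, which empties the word precisely when the pairing is noncrossing. If anything remains, take a closest pair of equal letters $(1j)$. The letters between them are distinct, so their product moves 1, and then $\pi$ moves $j$.

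In a noncrossing pairing, $k=1$ exactly when no pair joins the first $l$ letters to the rest. There are $m_lm_{l'}$ such pairings. Every other one gives $\langle g_1^*g_2\rangle$, which tends to zero by (15). This proves (18). The same count shows that $\langle X^l\rangle\to m_l$.

Use the seminorm $\|A\|_w=\langle A^*A\rangle^{1/2}$. The correlation $R_N(t)=\langle g_1^*g(t)\rangle$ is the corresponding inner product of $e^{-itX}g_1$ with $g_1e^{-itX}$. Replacing the exponential by its first $K$ Taylor terms changes either factor, as $N\to\infty$, by at most $2|2t|^K/K!$ in this seminorm. Thus (18) implies

$$R_N(t)-\big(J_1(2t)/t\big)^2\langle g_1^*g_1\rangle\to0,\tag{19}$$

where $J_1(2t)/t$ is the Fourier transform of the semicircle law.

Because $W$ splits, $\overline{g(t)}=\overline{g_1}$ for all $t$. Also, the operation (3) does not increase $\|\cdot\|_w$, and the canonical state is invariant under $e^{i\theta Q}$. For every $\tau$, then,

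$$\|\overline{g_1}\|_w^2\le\Big\|\frac1\tau\int_0^\tau g(t)\,dt\Big\|_w^2=\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau R_N(t-t')\,dt\,dt'\le\frac C\tau+o(1).\tag{20}$$

The left side is exactly the sum in (7) for $f=e^{i{\bf r}\cdot{\bf p}}$. Letting $N\to\infty$ and then $\tau\to\infty$ proves (7) for trigonometric polynomials.

For general $f$, the square root of the sum in (7) is a seminorm bounded by $\|f\|_{L^2(f_N)}$. The densities $f_N$ are uniformly bounded. They are also tight, since convexity of $\log Z_N$ gives

$$\langle{\bf p}_1^2\rangle\le\frac2{\beta N}\log\frac{Z_N(\beta/2)}{Z_N(\beta)}\le\frac C\beta.$$

Here we used (6) and $Z_N(\beta)\ge(z/2)^N$. Fejér means of $f$ on a large cube therefore approximate $f$ in $L^2(f_N)$, uniformly in $N$. This completes the proof of (B).

It remains to prove (A). We use the Rellich–Kato theorem [17]: the eigenvalues of a self-adjoint analytic family of forms, with fixed domain and compact resolvent, can be labelled as real-analytic functions on the whole parameter interval. We apply it separately in each eigenspace of $Q$, which we call a sector.

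The ordered eigenvalues in each sector are continuous in $W$, so the splitting containers form a $G_\delta$ set. Suppose that one container $W_*$ splits. Along the segment from $W_*$ to any other $W\in\mathcal W$, two branches from different sectors differ at $W_*$, and so meet only finitely often. All but countably many points of the segment therefore split, which proves density. Since $\mathcal W$ is invariant under rescaling, it is enough to find one container that splits for *some* diameter.

We shall find it by continuing analytically to $a=0$. Continuation to a degenerate limit has been used to prove spectral simplicity in other problems [18], and the choice of one-particle potential below follows ideas in [19].

Let $\mathcal B$ be the completion of the real functions $u({\bf x})=(\text{polynomial})\times e^{-{\bf x}^2}$ in the norm

$$\sup_{|{\rm Im}\,s|<\pi/8}\ \sup_{\bf x}|u(e^s{\bf x})|.$$

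It is a separable Banach space, and it is uniformly dense in the continuous functions that vanish at infinity. For $W={\bf x}^2+u$ with $u\in\mathcal B$, let $\varepsilon_1\le\varepsilon_2\le\cdots$ and $\varphi_1,\varphi_2,\ldots$ be the eigenvalues and real eigenfunctions of $h$. Put $J_{mn}=\int\varphi_m^2\varphi_n^2$.

For a multiset of $N$ orbitals, let $E$ be the span of all orderings of $\varphi_{m_1}\otimes\cdots\otimes\varphi_{m_N}$. Let $D$ be the matrix of $\sum_{i<j}\delta({\bf x}_i-{\bf x}_j)$ on $E$. On a basis vector, the $ij$ term acts as

$$J_{m_im_j}\big[1+(ij)\big]\ \text{ if }m_i\ne m_j,\qquad J_{m_im_i}\ \text{ if }m_i=m_j.\tag{21}$$

We claim that some $u\in\mathcal B$ has the following two properties.

(i) The $\varepsilon_m$ are linearly independent over the integers.

(ii) For every multiset, the restrictions of $D$ to different sectors have no common eigenvalue.

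Let $O_K$ be the open set on which $\varepsilon_1<\cdots<\varepsilon_{K+1}$. We first show that it is dense and connected. Near a potential with an eigenvalue of multiplicity $\nu\ge2$, the cluster of $\nu$ levels is described by an analytic real symmetric matrix $\mathsf M(u)$. Its differential is $d\mathsf M_{jk}(v)=\int v\varphi_j\varphi_k$, where the $\varphi_j$ span the level. For the multiplicity to persist we need $\mathsf M_{11}-\mathsf M_{22}=\mathsf M_{12}=0$.

These two conditions have independent differentials. Indeed, any nontrivial real combination of $\varphi_1^2-\varphi_2^2$ and $\varphi_1\varphi_2$ is a product of two nonzero eigenfunctions, and by unique continuation it cannot vanish identically. The complement of $O_K$ is thus covered by countably many submanifolds of codimension two, and $O_K$ is dense.

The parametric transversality theorem [20] says that, in a submersive family of curves parametrized by a separable Banach space, a residual set of curves is transverse to any given submanifold of finite codimension. In codimension two, such curves miss it. So from any point of $O_K$, the segments to a residual set of endpoints stay in $O_K$. Two points of $O_K$ can then be joined through a common endpoint.

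On $O_K$, each instance of (i) or (ii) involving the first $K$ orbitals says that a certain analytic function is nonzero. For (ii) the function is a resultant, which is a polynomial in $J$. By connectedness and Baire's theorem, we need only show that none of these functions vanishes identically.

Consider a Dirichlet box with sides $K+1$, $1$ and $1$. Its first $K+1$ modes are simple and share the same transverse profile, so that

$$J_{mn}=J_0\big(1+\tfrac12\delta_{mn}\big),\qquad J_0>0.\tag{22}$$

These values can be approached from within $O_K$. Take $u_l=-(l+{\bf x}^2)\xi_l$, where the continuous cutoffs $\xi_l$ decrease to the indicator of the box. Then ${\bf x}^2+u_l+l$ vanishes on the box and increases to infinity outside it. Monotone convergence of forms gives convergence of the eigenvalues, and of the eigenfunctions in $L^2$. The latter are bounded in $H^1$, so they also converge in $L^4$. Finally, approximate $u_l$ uniformly by elements of $\mathcal B$.

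At the values (22), formula (21) gives $D=J_0Q+\text{constant}$, so the resultants in (ii) are nonzero. Also $J$, which is the Gram matrix of the functions $\varphi_m^2$, is nonsingular near (22). Hence, for integers $n_m$ not all zero, the differential $\sum n_m\varphi_m^2$ of $\sum n_m\varepsilon_m$ is nonzero. This proves the claim.

Fix such a $u$. By (i), every level of the ideal gas is a single space $E$. Rescaling the coordinates by $a$ puts $H$ on a fixed domain, with coefficients that are analytic in $a>0$ by the definition of $\mathcal B$. Suppose that $W$ splits for no diameter. There are only countably many pairs of branches, so two branches from different sectors must coincide identically. Call their common value $U(a)$.

The ordered eigenvalues are nondecreasing in $a$, by monotonicity in the domain. On either side of any point, a branch agrees locally with an ordered eigenvalue, so $U(a)$ is also nondecreasing. It therefore has a finite limit $U_0$ as $a\to0$.

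Let $\psi_a$ and $\psi'_a$ be normalized eigenfunctions on the two branches. They are bounded in the form norm. Along a subsequence they converge weakly in that norm, and strongly in $L^2$, to unit vectors $\psi$ and $\psi'$ in different sectors. Test functions supported away from the coincidence sets are dense in the form domain, since those sets have codimension three. So $\psi$ and $\psi'$ belong to the ideal-gas level $E$ of energy $U_0$.

We now derive the familiar first-order shift of Huang and Yang [21] in the form we need. Fix $\epsilon>2a$. Let $\omega(r)$ equal $(1-a/r)/(1-a/\epsilon)$ for $a\le r\le\epsilon$, zero for smaller $r$, and one for larger $r$. Put $F=\prod_{i<j}\omega(r_{ij})$, where $r_{ij}=|{\bf x}_i-{\bf x}_j|$. For $v\in E$, the function $vF$ lies in the form domain of $H$, and

$$(U(a)-U_0)\,(vF,\psi_a)=-\big(2\nabla F\cdot\nabla v+v\,\Delta F,\ \psi_a\big).\tag{23}$$

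Here $\Delta F$ is understood as a distribution outside the cores. The orbitals and their gradients are bounded and square integrable, and $|\omega'|\le2a/r^2$. Hardy's inequality bounds $\|\psi_a/r_{ij}\|$ uniformly in $a$. The first term on the right of (23) is therefore at most

$$Ca\sum_{i<j}\|\psi_a/r_{ij}\|\,\big\|1_{r_{ij}<\epsilon}\nabla v/r_{ij}\big\|\le Ca\,\epsilon^{1/2}.$$

The terms of $\Delta F$ containing two gradients contribute at most

$$Ca^2\sum_{i,j,k}\|\psi_a/r_{ij}\|\,\big\|1_{r_{ij}<\epsilon}1_{r_{ik}>a}\,v/(r_{ij}r_{ik}^2)\big\|=O(a^{3/2}).$$

In the remaining terms, $\Delta\omega$ is a surface measure at $r=\epsilon$ with total mass $-4\pi a/(1-a/\epsilon)$, and each pair is counted twice. Restriction to that surface is continuous on the form domain, so it preserves weak convergence. Divided by $a$, these terms tend to $8\pi$ times the matrix element between $v$ and $\psi$ of $\sum_{i<j}\delta({\bf x}_i-{\bf x}_j)$, with each delta function spread over a sphere of radius $\epsilon$.

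Now divide (23) by $a$, and let $a\to0$ and then $\epsilon\to0$. The choice $v=\psi$ shows that $(U(a)-U_0)/a$ has a limit $\kappa$ along the subsequence. General $v$ then gives $8\pi D\psi=\kappa\psi$. The same argument gives $8\pi D\psi'=\kappa\psi'$, with the same $\kappa$. This contradicts (ii), and (A) is proved.

What do these results say about reaching the Maxwell distribution in time? If the initial density matrix is at most a fixed multiple of the canonical one, then (7) and the Schwarz inequality show that the time-averaged distribution of ${\bf p}_1$ is thermal as $N\to\infty$. With (C) we can also start macroscopically far from equilibrium.

In the setting of (B), divide $\Lambda$ into cells of side $\ell\simeq b\eta^{-1/4}$, and select $N$ distinct cells at random. In each, place a sphere in a Dirichlet mode of the concentric cube of side $\ell-a$, chosen with its Boltzmann probability. Then assign the labels by any rule at all. For example, give the first $N/2$ labels to the most energetic spheres, which produces a hot gas and a cold gas. Every sample is localized.

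Let $\sigma$ be the average of this state over samples and permutations. Its entropy relative to the product state $(e^{-\beta h}/z)^{\otimes N}$ is

$$\mathcal S=\beta\,{\rm Tr}\,\sigma H+{\rm Tr}\,\sigma\log\sigma+N\log z,$$

which is constant in time. The partition function of one cell is at least $((\ell-b)/\lambda)^3$, so

$$\mathcal S/N\le-3\log(1-b/\ell)-\log(1-\rho\ell^3)+o(1)\le C\eta^{1/4}+o(1).\tag{24}$$

By superadditivity of entropy relative to a product state, and Pinsker's inequality, the two-particle marginal of $\sigma$ stays within $C\eta^{1/8}+o(1)$ of $(e^{-\beta h}/z)^{\otimes2}$ in trace norm at all times.

Now let $S$ be any fixed set containing a positive fraction of the labels, and let $f$ be real with $|f|\le1$. Apply (8) with $c_i=1_S(i)-|S|/N$. We find that the expectation of

$$\Big(\frac1{|S|}\sum_{i\in S}f({\bf p}_i)-\int ff_{\rm MB}\,d^3p\Big)^2,$$

averaged over time and samples, is at most $C\eta^{1/8}+o(1)$. In a dilute gas, the hot and cold components each become Maxwellian.

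Several parts of the original proposal remain unproved. Statement (B) covers almost all eigenstates rather than all, it tests the distribution against fixed functions, and it does not give exponentially small errors. We have not treated bosons or fermions, and we have no bound on the relaxation time. The mechanism equalizes the particles, but it does not show that the distribution of the unlabelled gas relaxes when that is initially far from Maxwellian. Finally, the walls are soft. Some such condition is needed for (A) and (C) to hold at every density, since spheres packed tightly between hard walls cannot trade places.

In summary, hard cores in a generic container separate the energy levels that belong to different values of the exchange operator. An infinite time average then shuffles the labels of the spheres. This forces any two macroscopic groups of spheres to share one distribution, starting from any localized state. At fixed low density and fixed temperature, it also makes almost every energy eigenstate assign the exact equilibrium momentum distribution to a given sphere, with no assumption about chaotic eigenfunctions.
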